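\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=13.5cm,height=22cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[subsection]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\calP}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Ribet sections and the dilations of the Poincar\'e
torsor\footnote{AMS Classification: 14K05, 14G35, 11G15. Key words:
Ribet sections; Poincar\'e biextension; Heisenberg group; mixed Shimura
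varieties; relative Manin--Mumford conjecture.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertrand and Edixhoven proved that Ribet sections of the Poincar\'e
torsor contradict the relative Manin--Mumford conjecture, and that their
images are special subvarieties which do not come from subgroup schemes.
We give a short proof. By rigidity, every section through the origin
commutes with the natural lift of multiplication by~$n$. Evaluated at an
$n$-torsion point, this identity gives the torsion property. Read on
fundamental groups, for $n=2$, it gives the morphism of Shimura data that
induces the section.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two conjectures of the same shape appear in Pink's
preprint~\cite{Pink2}. Conjecture~1.3 concerns an irreducible closed
subvariety $Y$ of a mixed Shimura variety:
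\begin{quote}
if the points of $Y$ lying on special subvarieties of codimension greater
than $\dim Y$ are Zariski dense in~$Y$, then $Y$ lies in a proper special
subvariety.
\end{quote}
Conjecture~6.1, the relative Manin--Mumford conjecture, concerns an
irreducible closed subvariety $Y$ of a complex family of semi-abelian
varieties:
\begin{quote}
if the points of $Y$ lying on algebraic subgroups of their fibres of
codimension greater than $\dim Y$ are Zariski dense in~$Y$, then $Y$ lies
in a proper closed subgroup scheme.
\end{quote}
Bertrand~\cite{Bertrand} disproved the second by putting in a family a
construction of Breen and of Jacquinot and Ribet (\cite{Breen},
\cite{JR}), and observed that his example agrees with the first. The
complete result is due to Bertrand and Edixhoven (\cite{BE}, Theorem~2.4,
Propositions~3.1 and~3.3, Theorem~5.2 and Remark~5.4).

\begin{Theorem}\label{thm:main}
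Let $A$ be an abelian scheme over a scheme~$S$, let $B$ be its dual, and
let $\calP$ be the Poincar\'e torsor on $A\times_SB$, regarded as a
semi-abelian scheme over~$B$. Let $f\colon B\to A$ be a homomorphism, and
put $\alpha=f-f^\vee$.
\begin{enumerate}
\item There is a unique section $r_f$ of $\calP\to B$ that lifts
$(\alpha,\id)$ and vanishes at~$0$.
\item For every $n\geq1$, every $S$-scheme $T$ and every $x\in B[n](T)$,
the point $r_f(x)$ is killed by~$n^2$. Its $n$th multiple is the Weil
pairing $e_n(fx,x)$.
\end{enumerate}
Assume now that $A$ is a non-zero complex abelian variety.
\begin{enumerate}
\setcounter{enumi}{2}
\item If $\alpha$ is an isogeny, the images of the multiples of $r_f$
have Zariski dense union in~$\calP$, and $r_f(B)$ contradicts
Conjecture~6.1.
\item If $A$ is principally polarised, $r_f$ extends over the Shimura
variety parametrising the polarised deformations of $(A,\alpha)$, and the
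image of this extension is a special subvariety of the Poincar\'e torsor.
If $\alpha$ is an isogeny, this image lies in no torsion translate of a
proper closed subgroup scheme.
\end{enumerate}
\end{Theorem}

Our purpose is to give a simpler proof. Multiplication by $n$ on
$A\times_SB$ lifts to a map $\delta_n\colon\calP\to\calP$, which we call a
\emph{dilation}. Because $B$ is proper, \emph{every} section $r$ of
$\calP\to B$ that vanishes at $0$ satisfies
\[
r(nx)=\delta_n(r(x)).
\]
Both the torsion property and the fact that the image is special follow
from this identity in a few lines. Neither deduction uses $f$ or the way
in which $r_f$ is built.

Section~\ref{sec2} proves the identity and obtains the counter-example.
Section~\ref{sec3} identifies the Poincar\'e torsor with a quotient of the
Heisenberg group, and Section~\ref{sec4} proves part~4.
Section~\ref{sec5}, on which nothing else depends, gives the formula with
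the Weil pairing and shows that the bound $n^2$ is attained.

\begin{Remark}
The torsion property has been proved by duality of $1$-motives
\cite{Bertrand}, by Weil reciprocity on generalised jacobians (Edixhoven's
appendix to~\cite{Bertrand}, and \cite[Section~6]{BE}), with Weierstrass
functions \cite[Appendix~I]{BMPZ}, and by a comparison with the Weil
pairing or by uniformisation \cite[Sections~3 and~5]{BE}. To show that the
image is special, \cite{Bertrand} appeals to results on Mumford--Tate
groups of $1$-motives. In \cite{BE} one computes $f^\vee$ in period
coordinates, introduces a tensor found by Ribet, determines its
stabiliser, and compares an orbit of the stabiliser with~$r_f$. Gu and
Huang~\cite{GH} go much further and classify the special subvarieties in
every toric rank (see also Lopuha\"a~\cite{Lopuhaa}); for the implication
that concerns us they too use Hodge tensors, following~\cite{BE}. Here the
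computation of the dual, the tensor and its stabiliser are replaced by the
linear equation~\eqref{eq:key}.
\end{Remark}

\begin{Remark}
Several ingredients are borrowed. The dilations express the classical
isomorphism $[n]^*\mathcal L\cong\mathcal L^{\otimes n^2}$ for symmetric
line bundles, and their notation comes from Mumford's work on theta
groups~\cite{MumfordEq}. Betts \cite[Section~5]{Betts} uses ``quadratic
torsion points'' on torus torsors over abelian varieties, which are
preserved by pointed morphisms, and compares them with fibrewise torsion;
Theorem~\ref{thm:torsion} is a quantitative instance of that principle.
Formula~\eqref{eq:ribet} is the construction of~\cite{JR}, and
Proposition~\ref{prop:dense} adapts \cite[Lemmas~2.2 and~2.3]{BE}. The
uniformisation in Section~\ref{sec3} is known from Hain~\cite{Hain} and
\cite[Proposition~4.6]{BE}. Section~\ref{sec5} condenses the arguments for
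\cite[Proposition~3.3 and Theorem~6.1(3)]{BE}. We prove all of these as
needed, and quote only foundational facts on abelian schemes and Shimura
data. We do not discuss the alternative construction of $r_f$ by
generalised jacobians.
\end{Remark}

\section{The counter-example, via dilations}\label{sec2}

Let $S$, $A$, $B$ and $\calP$ be as in Theorem~\ref{thm:main}. Points have
values in an arbitrary $S$-scheme, and $\calP(a,b)$ denotes the
$\Gm$-torsor above $(a,b)$. Recall (\cite[Chapter~I]{MB}) that $\calP$ is
a biextension. It has two commutative partial group laws
\begin{align*}
+_1&\colon\calP(a,b)\times\calP(a',b)\to\calP(a+a',b),\\
+_2&\colon\calP(a,b)\times\calP(a,b')\to\calP(a,b+b'),
\end{align*}
each a homomorphism for the other, with $tp+_it'p'=tt'(p+_ip')$ for $t,t'$
in~$\Gm$. The law $+_1$ is that of the semi-abelian scheme $\calP\to B$.
Its fibre $\calP_b$ is the extension of $A$ by $\Gm$ of class~$b$, and its
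unit section $\eps$ satisfies $\eps(b)+_2\eps(b')=\eps(b+b')$. We put
$o=\eps(0)$, write $[n]_i$ for multiplication by $n$ under~$+_i$, and
define
\[
\delta_n=[n]_2\circ[n]_1\colon\calP(a,b)\to\calP(na,nb).
\]
Thus $\delta_n(o)=o$ and $\delta_n(tp)=t^{n^2}\delta_n(p)$.

Regular functions on an abelian scheme come from the base. Hence
\emph{two sections of a $\Gm$-torsor over an abelian scheme are equal if
they agree along the zero section}. We refer to this as rigidity.

Call a section $r$ of $\calP\to B$ \emph{pointed} if $r(0)=o$. Its
projection $\alpha\colon B\to A$, which we call its \emph{slope},
preserves~$0$ and is therefore a homomorphism. We have
$r(x)\in\calP(\alpha x,x)$. By rigidity, a pointed section is determined
by its slope.

\begin{Proposition}\label{prop:exist}
For every homomorphism $f\colon B\to A$ there is a unique pointed section
$r_f$ of slope $f-f^\vee$.
\end{Proposition}
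\begin{proof}
The definition of $f^\vee\colon B\to B^\vee=A$ provides an isomorphism
\[
\iota\colon\calP(fx,y)\to\calP(f^\vee y,x)
\]
of torsors on $B\times_SB$, with $\iota(o)=o$ at $(0,0)$. Choose locally a
point $p$ of $\calP(fx,x)$ and put
\begin{equation}\label{eq:ribet}
r_f(x)=p-_1\iota(p)\in\calP(fx-f^\vee x,x).
\end{equation}
This does not change when $p$ is replaced by~$tp$. It therefore defines a
global section, and $r_f(0)=o$.
\end{proof}

\begin{Lemma}\label{lem:dilation}
Every pointed section $r$ satisfies $r(nx)=\delta_n(r(x))$ for all
$n\geq1$.
\end{Lemma}
\begin{proof}
Let $\alpha$ be the slope. Both sides are sections over $B$ of the torsor
with fibres $\calP(n\alpha x,nx)$, and both have the value $o$ at~$0$.
\end{proof}

\begin{Theorem}\label{thm:torsion}
If $r$ is a pointed section and $nx=0$, then $r(x)$ is killed by $n^2$
in~$\calP_x$.
\end{Theorem}
\begin{proof}
The point $[n]_1r(x)$ lies in $\calP(0,x)$, so it equals $t\eps(x)$ for
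some $t$ in~$\Gm$. By Lemma~\ref{lem:dilation},
\[
o=r(nx)=[n]_2(t\eps(x))=t^n\eps(nx)=t^no.
\]
So $t^n=1$, and $[n^2]_1r(x)=t^n\eps(x)=\eps(x)$.
\end{proof}

For the rest of this section, $A$ is a complex abelian variety of
dimension $d\geq1$. Call $x\in B(\C)$ \emph{general} if $\Z x$ is dense in
the real torus~$B(\C)$. By Kronecker's theorem, the general points are
dense.

\begin{Proposition}\label{prop:dense}
Let $r$ be a pointed section whose slope $\alpha$ is an isogeny. If $x$ is
general, no proper algebraic subgroup of $\calP_x$ contains~$r(x)$.
Consequently the images of the multiples of $r$ have Zariski dense union
in~$\calP$.
\end{Proposition}
\begin{proof}
An algebraic subgroup $K$ containing $r(x)$ maps onto~$A$, because
$\Z\alpha x$ is dense in~$A$. If $K\neq\calP_x$, then $K\cap\Gm=\mu_m$ for
some $m\geq1$. The homomorphism $[m]_2\colon\calP_x\to\calP_{mx}$ induces
the identity on $A$ and the $m$th power on~$\Gm$, so the image of $K$
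splits the extension~$\calP_{mx}$. Then $mx=0$, which is impossible for
general~$x$. Thus the Zariski closure of the union in question contains
$\calP_x$ for all general~$x$, and equals~$\calP$.
\end{proof}

For such an~$r$, the subvariety $Y=r(B)$ lies in no proper closed subgroup
scheme of~$\calP$. It has dimension~$d$, and by Theorem~\ref{thm:torsion}
a dense set of its points lie in finite subgroups of their fibres, which
have codimension $d+1$. So $Y$ contradicts Conjecture~6.1, and part~3 of
Theorem~\ref{thm:main} is proved. For Bertrand's example, take an elliptic
curve $A$ with its principal polarisation $\lambda\colon A\to B$ and an
endomorphism $\varphi\notin\Z$. Then $f=\varphi\lambda^{-1}$ gives the
isogeny $\alpha=(\varphi-\overline\varphi)\lambda^{-1}$.

\section{The Poincar\'e torsor as quotient of the Heisenberg
group}\label{sec3}

We use the language of connected mixed Shimura data of
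\cite[Sections~2 and~4]{Pink1}. Such a datum consists of an algebraic
group $Q$ over $\Q$ and a domain $D$ of homomorphisms $\mathbb S_\C\to
Q_\C$, where $\mathbb S$ is the Deligne torus. A morphism of data is a
homomorphism of $\Q$-groups that carries the first domain into the second.
It induces a holomorphic map of domains, and a \emph{Shimura morphism}
between their quotients by suitable congruence subgroups. The
\emph{special subvarieties} are by definition the images of Shimura
morphisms.

Let $\Lambda=\Z^{2d}$ with its standard symplectic form, $G$ the group of
symplectic similitudes, and $\nu$ its multiplier. Let $\Lambda'$ be the
dual lattice, with the action of $G$ for which
$\pair{gx}{gy}=\nu(g)\pair xy$. A point $\tau$ of the Siegel space $X$ is
a homomorphism $h_\tau\colon\mathbb S\to G_\R$. It gives $\Lambda$ and
$\Lambda'$ Hodge structures of type $\{(-1,0),(0,-1)\}$, whose subspaces
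$F^0$ we denote by $F_\tau$ and $F'_\tau=F_\tau^\perp$. The universal
abelian variety over $X$ and its dual have fibres
\[
A_\tau=\Lambda_\C/(F_\tau+\Lambda),\qquad
B_\tau=\Lambda'_\C/(F'_\tau+\Lambda').
\]
Here the class of $x\in\Lambda'_\C$ stands, as usual, for the flat
$\C^\times$-torsor $L_x$ on $A_\tau$ obtained by dividing
$(\Lambda_\C/F_\tau)\times\C^\times$ by the action
\begin{equation}\label{eq:flat}
(y,t)\mapsto(y+\gamma,\;e^{-2\pi i\pair x\gamma}\,t),
\qquad\gamma\in\Lambda.
\end{equation}

The Heisenberg group $H$ has points
$H(R)=\Lambda_R\times\Lambda'_R\times R$ in a ring~$R$. Its product, and
the action of $G$ on it, are given by
\[
(y,x,z)(y',x',z')=(y+y',\,x+x',\,z+z'+\pair x{y'}),
\]
\[
g(y,x,z)=(gy,gx,\nu(g)z).
\]
Put $N=\Lambda_\R\times\Lambda'_\R\times\C\subset H(\C)$. The mixed
Shimura datum to which Theorem~\ref{thm:main} refers is
\[
Q=H_\Q\rtimes G,\qquad D=\{wh_\tau w^{-1}: w\in N,\ \tau\in X\};
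\]
it is written with matrices in \cite[Section~4.4]{BE}. The complex
structure of $D$ is defined by the Hodge filtration. The stabiliser in
$H(\C)$ of the filtration of $h_\tau$ is $F^0_\tau H=F_\tau\times
F'_\tau\times\{0\}$, so $D$ is the holomorphic family over $X$ with fibres
\[
D_\tau=H(\C)/F^0_\tau H\cong N.
\]
The last bijection holds because $\Lambda_\C=\Lambda_\R\oplus F_\tau$ and
$\Lambda'_\C=\Lambda'_\R\oplus F'_\tau$. Let $M=H(\Z)\backslash D$. Its
quotients by torsion-free congruence subgroups of $\mathrm{Sp}(\Lambda)$
are mixed Shimura varieties.

\begin{Proposition}\label{prop:unif}
The manifold $M$ is the Poincar\'e torsor $\calP$ of the
family~$(A_\tau)_{\tau\in X}$. In each fibre, $o$ is the class of $1\in
H(\C)$, and $\delta_n$ is induced by the endomorphism
\begin{equation}\label{eq:delta}
(y,x,z)\mapsto(ny,nx,n^2z)
\end{equation}
of~$H$. In particular $\pi_1(\calP_\tau,o)=H(\Z)$, and $\delta_n$ acts on
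this group by~\eqref{eq:delta}.
\end{Proposition}
\begin{proof}
Forgetting $z$ makes $M$ a torsor over $A\times_XB$ under $\C/\Z$, which
we identify with $\C^\times$ by $z\mapsto e^{2\pi iz}$. The map
$x\mapsto(0,x,0)$ trivialises it along $\{0\}\times_XB$.

Fix $\tau$ and $x\in\Lambda'_\C$. The restriction of $M$ to
$A_\tau\times\{x\}$ is the set of all $(y,x,z)$ modulo
$\Lambda\times\{0\}\times\Z$ on the left and
$F_\tau\times\{0\}\times\{0\}$ on the right. An element $v$ of $F_\tau$
acts by $(y,z)\mapsto(y+v,z+\pair xv)$. So the quotient by $F_\tau$ and
$\Z$ has the coordinates
\begin{equation}\label{eq:coord}
y\bmod F_\tau,\qquad t=e^{2\pi i(z-\pair xy)},
\end{equation}
and on these $\Lambda$ acts by~\eqref{eq:flat}. The restriction is
therefore~$L_x$. Thus $M$ and $\calP$ are isomorphic on each fibre of
$A\times_XB\to B$, and both are trivialised along the zero section. By the
see-saw principle there is a unique isomorphism $M\cong\calP$ respecting
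these trivialisations. Being unique, it commutes
with~$\mathrm{Sp}(\Lambda)$.

The endomorphism~\eqref{eq:delta} preserves $H(\Z)$ and~$F^0_\tau H$. Like
$\delta_n$, the map that it induces on $\calP_\tau$ covers multiplication
by~$n$, fixes~$o$, and is homogeneous of degree $n^2$ for the action
of~$\C^\times$. The ratio of the two maps is a holomorphic function on
$A_\tau\times B_\tau$ with value $1$ at the origin, so they are equal.
Finally, $N\to H(\Z)\backslash N=\calP_\tau$ is a universal covering.
\end{proof}

\section{Pointed sections are Shimura morphisms}\label{sec4}

Let $\tau_0\in X$, and let $r_0$ be a pointed section of
$\calP_{\tau_0}\to B_{\tau_0}$, for instance a section~$r_f$. Its slope is
given by a linear map $\alpha\colon\Lambda'\to\Lambda$. Let $X_\alpha$ be
the connected component through $\tau_0$ of the locus in $X$ where
$\alpha$ is a morphism of Hodge structures, that is, where it defines a
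homomorphism $B_\tau\to A_\tau$. Let $G_\alpha$ be the smallest
$\Q$-subgroup of $G$ through which $h_\tau$ factors for all $\tau\in
X_\alpha$. It commutes with~$\alpha$, since these $h_\tau$ do.

We need two standard facts about families of abelian varieties. First,
components of Hodge loci in $X$ are Shimura subdomains:
$(G_\alpha,X_\alpha)$ is a connected Shimura datum
\cite[Section~2]{Moonen}. It defines the Shimura variety in part~4 of
Theorem~\ref{thm:main}. Second, the family $B$ over $X_\alpha$ is
$\Lambda'\backslash D_\alpha$, for the connected mixed Shimura datum
\[
Q_\alpha=\Lambda'_\Q\rtimes G_\alpha,\qquad
D_\alpha=\{xh_\tau x^{-1}:x\in\Lambda'_\R,\ \tau\in X_\alpha\}
\]
of Kuga type \cite[Section~2]{Pink1}.

\begin{Theorem}\label{thm:special}
Put $\rho(x)=(\alpha x,\,x,\,\tfrac12\pair x{\alpha x})$. Then
$(x,g)\mapsto(\rho(x),g)$ is a morphism of data
$(Q_\alpha,D_\alpha)\to(Q,D)$. It induces a section $r\colon B\to\calP$
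over~$X_\alpha$, which at each $\tau$ is the pointed section of
slope~$\alpha$, and at $\tau_0$ is~$r_0$. In particular the image of $r$
defines a special subvariety.
\end{Theorem}
\begin{proof}
On fundamental groups, $r_0$ induces a homomorphism $\Lambda'\to H(\Z)$ of
the form $x\mapsto(\alpha x,x,q(x))$. By Lemma~\ref{lem:dilation} with
$n=2$ and Proposition~\ref{prop:unif},
\[
(\alpha x,x,q(x))^2=(2\alpha x,2x,4q(x)).
\]
The last coordinate reads
\begin{equation}\label{eq:key}
2q(x)+\pair x{\alpha x}=4q(x).
\end{equation}
So this homomorphism is the restriction of $\rho$ to~$\Lambda'$. The
polynomial identity $\rho(x+x')=\rho(x)\rho(x')$ then holds on
$\Lambda'\times\Lambda'$, hence everywhere, and $\rho$ is a homomorphism
of $\Q$-groups.

For $g$ in $G_\alpha$ we have $\alpha g=g\alpha$, and therefore
$\rho(gx)=g\rho(x)$. So $(x,g)\mapsto(\rho(x),g)$ is a homomorphism
$Q_\alpha\to Q$. It sends $xh_\tau x^{-1}$ to the point
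$\rho(x)h_\tau\rho(x)^{-1}$ of~$D$, and is thus a morphism of data. As
$\rho(\Lambda')\subset H(\Z)$, it induces a holomorphic map
$r\colon\Lambda'\backslash D_\alpha\to H(\Z)\backslash D$. On each
$B_\tau$ this map is algebraic by GAGA, and the formula for $\rho$ shows
that it is a pointed section of slope~$\alpha$. By rigidity, it is $r_0$
at~$\tau_0$.
\end{proof}

This morphism of data factors through $H_\Q\rtimes G_\alpha$. So $r$ also
defines a special subvariety $Y$ of the Poincar\'e torsor over the Shimura
variety of $(G_\alpha,X_\alpha)$, at any torsion-free level contained
in~$\mathrm{Sp}(\Lambda)$. The next statement completes the proof of
part~4.

\begin{Corollary}
If $\alpha$ is an isogeny, $Y$ lies in no torsion translate of a proper
closed subgroup scheme of this Poincar\'e torsor.
\end{Corollary}
\begin{proof}
If $Y$ lies in a torsion translate of~$K$, then each $r(x)$ has a non-zero
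multiple in~$K_x$. So $K_x+\Z r(x)$ is an algebraic subgroup of $\calP_x$
of the same dimension as~$K_x$. By Proposition~\ref{prop:dense},
$K_x=\calP_x$ for the general points $x$ of every~$B_\tau$. Since $K$ is
closed, it is the whole torsor.
\end{proof}

\begin{Remark}
The formula for $\rho$ also gives the real description of $r$ in
\cite[Proposition~5.3 and Remark~5.4]{BE}. Let $x\in\Lambda'_\R$. The
coordinates~\eqref{eq:coord} are homomorphisms in $(y,z)$, so $\calP_x$ is
the Lie group $(\Lambda_\R/\Lambda)\times(\C/\Z)$, in which $r(x)=(\alpha
x,q(x))$ with $q(x)=\frac12\pair x{\alpha x}$. Suppose that $\alpha$ is an
isogeny. Then $q\neq0$, because $q(x+x')-q(x)-q(x')=\pair x{\alpha x'}$.
So for almost all $x$ the numbers $1$, $q(x)$ and the coordinates of
$\alpha x$ are linearly independent over~$\Q$. For these~$x$, the
multiples of $r(x)$ are dense in the maximal compact subgroup
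of~$\calP_x$.
\end{Remark}

\section{The exact order, via the Weil pairing}\label{sec5}

We return to an arbitrary base~$S$. The units of $+_1$ and $+_2$ identify
$\calP(0,b)$ and $\calP(a,0)$, respectively, with~$\Gm$. For $a\in A[n]$
and $b\in B[n]$, the Weil pairing, with the sign convention of~\cite{BE},
is
\[
e_n(a,b)=\frac{[n]_1p}{[n]_2p},
\]
where $p$ is any local point of~$\calP(a,b)$. The first assertion below is
what remains of Theorem~\ref{thm:main}. The second is proved in
\cite[Theorem~6.1]{BE} for elliptic curves and odd~$n$.

\begin{Proposition}
Let $f\colon B\to A$ be a homomorphism and $\alpha=f-f^\vee$.
\begin{enumerate}
\item For $x\in B[n]$ we have $[n]_1r_f(x)=e_n(fx,x)$.
\item Suppose that $A$ is a non-zero abelian variety over an algebraically
closed field~$k$, that $\alpha$ is an isogeny, and that $n$ is invertible
in $k$ and prime to~$\deg\alpha$. Then $r_f(x)$ has order $n^2$ for some
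$x$ of order~$n$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By rigidity on $B\times_SB\times_SB$, the isomorphism $\iota$ exchanges
the laws $+_1$ and~$+_2$, and hence their units. For $x,y\in B[n]$ and
$p\in\calP(fy,x)$ we thus have, in~$\Gm$,
\begin{equation}\label{eq:swap}
[n]_1\iota(p)=[n]_2p,\qquad[n]_2\iota(p)=[n]_1p.
\end{equation}
Taking $y=x$ and using~\eqref{eq:ribet}, we get
$[n]_1r_f(x)=[n]_1p/[n]_2p=e_n(fx,x)$.

For the second assertion put $c(x)=e_n(fx,x)$. By~\eqref{eq:swap} we have
$e_n(fy,x)=e_n(f^\vee x,y)^{-1}$, so that
\[
c(x+y)\,c(x)^{-1}c(y)^{-1}=e_n(\alpha x,y).
\]
The right side is a perfect pairing on~$B[n]$, so the values of $c$
generate~$\mu_n(k)$. For each prime $\ell$ dividing~$n$, choose $x_\ell$
such that $c(x_\ell)$ is not an $\ell$th power in~$\mu_n(k)$. By the
Chinese remainder theorem, some $x\in B[n]$ is congruent to $x_\ell$
modulo $\ell B[n]$ for every such~$\ell$. By bilinearity, $c(x)$ has
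order~$n$, and then so have $x$ and~$\alpha x$. The order of $r_f(x)$ is a
multiple of that of~$\alpha x$, and $[n]_1r_f(x)=c(x)$. Hence it is~$n^2$.
\end{proof}

\end{document}
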